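\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PW}{PW_{\tau}^{p}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Sm}{\mathcal{N}}

\begin{document}

\title[Multipliers and restriction operator]{Multipliers \& Restriction Operator on Paley-Wiener Spaces $PW_{\tau}^{p}$ for Arbitrary Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a discrete set $\Lambda\subset\C$ be divided into finite blocks, with no bound on their size. We determine when the restriction operator $R_\Lambda$ maps $\PW$ ($1<p<\infty$) isomorphically onto the $l^p$ sum of its traces on the blocks. For $p=2$ this characterizes all Riesz bases of exponentials with brackets in $L^2(-\tau,\tau)$. Earlier criteria concern single points or blocks of bounded size. For general blocks the Muckenhoupt condition is no longer necessary. It is replaced by a two-weight inequality, coupled with a level set condition of Carleson--Vasyunin type. The proof rests on a description of all multipliers of an arbitrary complete and minimal system, a Paley-Wiener counterpart of Sarason's interpolation theorem.
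\end{abstract}

\maketitle

\section{Introduction}

For a Banach space of analytic functions and a discrete subset $\Lambda$ of their domain, let $R_\Lambda f=f|\Lambda$ be the \emph{restriction operator}. One would like to recognize its range from local information. Where the points of $\Lambda$ crowd together, the values of $f$ depend on each other. The points then have to be grouped in blocks, and the question is whether the data on different blocks can be prescribed independently. This is the problem of generalized free interpolation, see \cite{Ni86}.

\bigskip

For Hardy spaces the answer is known in full. Single points are governed by the Carleson condition \cite{Ca58,SS61}. Arbitrary blocks are governed by the Carleson--Vasyunin condition \cite{Ni86,Ha96}: some level set $\{|B|<\epsilon\}$ of the Blaschke product has to keep the blocks apart. Behind this lies Sarason's theorem \cite{Sa67}, by which the multipliers of the trace space are the traces of bounded analytic functions.

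For Paley-Wiener spaces, single points were treated by Pavlov \cite{Pa79}, Hru\v{s}\v{c}ev, Nikolskii and Pavlov \cite{HNP81} and Minkin \cite{Mi92} when $p=2$, and by Lyubarskii and Seip \cite{LS97} when $1<p<\infty$. Bases with brackets go back to Levin \cite{Le61}. Criteria for blocks of bounded size are due to Avdonin and Ivanov \cite{AI01} and to Gaunard \cite{Gau11}, whose paper is our starting point. In all these criteria the generating function satisfies a Muckenhoupt condition, which makes the trace space that of a Hardy space. For unbounded blocks this route still gives sufficient conditions, but they are not necessary.

Here we solve the problem for arbitrary blocks. Since no reduction to Hardy spaces is available, we first prove a substitute for Sarason's theorem.

\bigskip

We now set up the problem. Throughout, $1<p<\infty$, $1/p+1/q=1$ and $\tau>0$. The space $\PW$ consists of the entire functions of exponential type at most $\tau$ whose restriction to $\R$ is in $L^p$. The Hilbert transform
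\[
\Hi g(x)=\mathrm{p.v.}\int\frac{g(t)}{t-x}\,dt
\]
is bounded on $L^p(W)$ exactly when $W$ satisfies the Muckenhoupt condition $(A_p)$ \cite{HMW73}.

Let $\Lambda=\bigcup_n\sigma_n$ be a partition into \emph{blocks}. For $a\in\C^\Lambda$ put
\[
\|a\|_n:=\inf\{\|f\|_p:\ f\in\PW,\ f=a\text{ on }\sigma_n\},
\]
\[
X_\tau^p(\sigma):=\Big\{a\in\C^\Lambda:\ \sum_n\|a\|_n^p<\infty\Big\}.
\]
If $\sigma_n=\{\lambda\}$, then $\|a\|_n$ is comparable to $|a(\lambda)|(1+|\mathrm{Im}\,\lambda|)^{1/p}e^{-\tau|\mathrm{Im}\,\lambda|}$. The known result for this case reads as follows.

\begin{thm}[Lyubarskii--Seip]\label{LS}
Suppose that every block is a single point. Then $R_\Lambda$ is an isomorphism from $\PW$ onto $X^p_\tau(\sigma)$ if and only if the following conditions hold:
\begin{itemize}
\item $\Lambda$ is a Carleson sequence in every half-plane bounded by a horizontal line;
\item $d(x):=\mathrm{dist}(x,\Lambda)$ is bounded on $\R$;
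\item the symmetric product $S$ with zeros $\Lambda$ is entire of exponential type $\tau$;
\item $(|S|/d)^p$ satisfies $(A_p)$.
\end{itemize}
\end{thm}

In \cite{Gau11} the sequence is locally a union of $N$ Carleson sequences, the local norms are given by divided differences, and $d$ is replaced by a product $d_N$ of at most $N$ distances.

\bigskip

Our main result, Theorem \ref{main}, says that for arbitrary finite blocks $R_\Lambda$ is an isomorphism if and only if $\Lambda$ has a generating function $S$ and there is a weight $v$ with two properties. First, $\Hi$ is bounded from $L^p(v^{-p})$ to $L^p(|S|^p)$. Second, a level set of $|S(z)|e^{-\tau|\mathrm{Im}\,z|}V(z)$ keeps the blocks apart, where $V$ is the outer extension of $v$. Theorem \ref{mult} describes the multipliers of any complete and minimal system. They are the traces of pairs of functions, bounded and analytic in the two half-planes, whose jump across $\R$ obeys the same two-weight inequality. We do not have a canonical choice of $v$ in general. Corollary \ref{explicit} provides one for a class of sequences that includes those above.

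Several ideas are borrowed. Cutting a Paley-Wiener symbol into pieces that behave like Hankel symbols on a half-line is due to Rochberg \cite{Ro87}. For $p=2$, Proposition \ref{nehari} is a close relative of the generalized Nehari theorem of Treil and Volberg \cite{TV94}. The commutator identity (\ref{comm}) reflects the functional model for rank one perturbations described in \cite{BBBY}. The averaging over signs is Drury's device \cite{Dr70}, and the proof of sufficiency uses the $\bar\partial$ method of the corona theorem.

\bigskip

Section 2 introduces generating functions and multipliers, and Section 3 studies the two-weight inequality. The results are stated in Section 4 and proved in Section 5. Section 6 discusses what remains of the Muckenhoupt condition.

\bigskip

We close with notation. We write $z=x+iy$, $e_s(z)=e^{isz}$ and $\hat g(\xi)=\int ge_{-\xi}$, and $\theta(D)$ is the Fourier multiplier with symbol $\theta$. The Hardy and Smirnov classes of the half-planes $\C^\pm$ are $H^p_\pm$ and $\Sm_\pm$, and $P_z$ is harmonic measure for $\C^+$. The class $\mathcal S_\pm$ consists of the Schwartz functions with spectrum in $\pm[0,\infty)$. It is dense in $H^p_\pm$. Up to the end of Section 5.1, implied constants depend only on $p$ and $\tau$ unless stated otherwise. Later they may also depend on the sequence and the weight.

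\section{Generating Functions and Multipliers}

We use the following standard facts \cite{Gar81,Le96}. One has $\Sm_\pm\cap L^p=H^p_\pm$. An entire function $F$ is in $\PW$ if and only if $e_{\pm\tau}F\in H^p_\pm$ for both signs, and zeros can be divided out in $\PW$. By Krein's theorem, an entire $F$ with $e_{\pm a}F\in\Sm_\pm$ for both signs has exponential type at most $a$.

Put $\kappa(x):=(1+|x|)^{-4}$. If $F$ has type at most $6\tau$ and $F/(x+i)$ is in $L^p$ or $L^q$, then $F$ is reproduced by convolution with a fixed band-limited Schwartz function. Hence
\begin{equation}\label{repro}
|F(x+iy)|\lesssim(\kappa*|F|)(x),\qquad |y|\le3.
\end{equation}

\begin{defn}
The set $\Lambda$ is \emph{exact} if $R_\Lambda$ is injective on $\PW$ and its range contains all finitely supported sequences.

An entire function $S$ is a \emph{generating function} of $\Lambda\ne\emptyset$ if its zeros are simple and form the set $\Lambda$, if $S/(z-\lambda)\in\PW$ for $\lambda\in\Lambda$, if $S\notin L^p$, and if
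\[
\limsup_{y\to+\infty}y^{-1}\log|S(\pm iy)|=\tau\quad\text{for both signs.}
\]
\end{defn}

The last condition means that the inner factor of $e_{\pm\tau}S$ in $\C^\pm$ is a Blaschke product. So, for entire $F$ and for each sign,
\begin{equation}\label{divide}
F\in\Sm_\pm,\quad F|\Lambda=0\quad\Longrightarrow\quad F/(e_{\pm\tau}S)\in\Sm_\pm .
\end{equation}
In particular the quotient of two generating functions is zero-free and of zero type, hence constant. We set
\[
w(x):=\Big\|\frac{S}{\cdot-x-i}\Big\|_p .
\]
Then $w(x)\le(1+|x-t|)w(t)$, and (\ref{repro}) gives $|S(z)|\lesssim w(t)$ for $|z-t|\le3$, $t\in\R$.

\begin{lem}\label{gen}
An exact set has a generating function $S$. Every function in $\PW+z\PW$ that vanishes on $\Lambda$ is a constant multiple of $S$.
\end{lem}

\begin{proof}
Fix $\lambda_0\in\Lambda$. Let $f_0\in\PW$ equal $1$ at $\lambda_0$ and $0$ on the rest of $\Lambda$, and put $S=(z-\lambda_0)f_0$. By injectivity $S\notin L^p$. There is no further or multiple zero $\zeta$, since $S/(z-\zeta)$ would then lie in the kernel of $R_\Lambda$. If $e_{\pm\tau}S$ had an inner factor $e_{\pm a}$ with $a>0$, then $(e_{\mp a}-e_{\mp a}(\lambda_0))f_0$ would lie in this kernel.

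If $F\in\PW+z\PW$ vanishes on $\Lambda$, then $F/(z-\lambda_0)$ is in $\PW$ and vanishes on $\Lambda\setminus\{\lambda_0\}$. So it is a multiple of $f_0$.
\end{proof}

\begin{defn}
Let $\Lambda$ be exact. A function $m$ on $\Lambda$ is a \emph{multiplier} if for every $f\in\PW$ there is $Mf\in\PW$ with $Mf=mf$ on $\Lambda$.
\end{defn}

The operator $M$ is bounded by the closed graph theorem. For $p=2$, the multipliers are exactly the sequences for which $e^{i\lambda t}\mapsto m(\lambda)e^{i\lambda t}$ extends boundedly to $L^2(-\tau,\tau)$.

\section{Admissible Weights}

Fix a generating function $S$. For $g/(x+i)\in L^1$, let
\[
\Ca g(z):=\frac1{2\pi i}\int\frac{g(t)}{t-z}\,dt,\qquad z\notin\R .
\]
This function is in $\Sm_\pm$, with boundary values $\Ca_\pm g=\pm\frac12g+\frac1{2\pi i}\Hi g$. For $\varphi\in L^q$ we write $u_\varphi:=\Ca(S\varphi)$ and $u_\varphi^\pm:=\Ca_\pm(S\varphi)$.

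\begin{defn}
A measurable function $\psi$ on $\R$ is \emph{admissible} if
\[
[\psi]:=\sup\{\|\psi u_\varphi^+\|_q:\ \|\varphi\|_q\le1\}<\infty .
\]
\end{defn}

\begin{rem}\label{basic}
We collect some elementary properties.

$(1)$ The norm $[\psi]$ is monotone in $|\psi|$ and lower semicontinuous under pointwise limits. It depends on $S$ only through $|S|$. Since $|\Ca_-g|=|\Ca_+\bar g|$, it does not change when $u^+_\varphi$ is replaced by $u^-_\varphi$. As $u_\varphi^+-u_\varphi^-=S\varphi$, we get $\|S\psi\|_\infty\le2[\psi]$.

$(2)$ We have $S/(x+i)\in L^p\cap L^\infty$ and
\[
u_\varphi(z)=u_\varphi(-i)+(z+i)\,\Ca\big(S\varphi/(t+i)\big)(z).
\]
So $\varphi\mapsto u_\varphi/(z+i)$ is bounded from $L^q$ to $H^q_+$, and similarly in $\C^-$. In particular $\kappa$ is admissible.

$(3)$ If $S\varphi_1=|S|\mathbf 1_{[0,1]}$ and $S\varphi_2=|S|\mathbf 1_{[2,3]}$, then $|u^+_{\varphi_1}|+|u^+_{\varphi_2}|\ge c_S/(1+|x|)$. Hence $\|\psi/(x+i)\|_q\le C_S[\psi]$.

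$(4)$ By duality and Fatou's lemma,
\begin{equation}\label{dual}
\|S\,\Ca_\pm(\psi h)\|_p\le[\psi]\,\|h\|_p,\qquad h\in L^p .
\end{equation}
A continuous $v>0$ is admissible if and only if $\Hi$ is bounded from $L^p(v^{-p})$ to $L^p(|S|^p)$. For the ``if'' part, note that $e_{-s}\Hi(e_sg)\to\pi ig$ in $L^p$ as $s\to+\infty$. This gives $Sv\in L^\infty$, and one dualizes.
\end{rem}

Admissibility survives smoothing.

\begin{lem}\label{smooth}
If $v=\kappa*|\psi|$, then $[v]\lesssim[\psi]$ and $vw\lesssim[\psi]$ on $\R$.
\end{lem}

\begin{proof}
Note that $v(x)\le(1+|x-t|)^4v(t)$. Let $[\psi]=1$, and let $\varphi$ be bounded and compactly supported with $\|\varphi\|_q\le1$. Put $g=S\varphi$ and $u=u_\varphi$. Comparing Fourier multipliers shows that, for $\mathrm{Im}\,\zeta>0$,
\[
u(x+\zeta)=\Ca_+g(x)+i\zeta\int_0^\infty e^{is(x+\zeta)}\,\Ca_+(e_{-s}g)(x)\,ds .
\]
Therefore $\|\psi\,u(\cdot+\zeta)\|_q\le1+|\zeta|/\mathrm{Im}\,\zeta$. By Minkowski's inequality,
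\begin{equation}\label{height}
\|v\,u(\cdot+iy)\|_q\le\int\kappa(s)\,\|\psi\,u(\cdot+s+iy)\|_q\,ds\lesssim1,\qquad \tfrac12\le y\le\tfrac32 .
\end{equation}
The mean value property now gives $v(x)|u(x+i)|\lesssim1$. Taking the supremum over $\varphi$, we obtain $vw\lesssim1$.

In view of (\ref{height}), it remains to estimate $v(x)(\Ca_+g(x)-u(x+i))$. Let $x$ run through a unit interval $I$. Since $v(x)|S(t)|\lesssim1$ for $t\in3I$, the contribution of $g\mathbf 1_{3I}$ has $L^q(I)$ norm $\lesssim\|\varphi\|_{L^q(3I)}$. The rest of $g$ contributes at most a constant times
\[
v(x)\int\frac{|S\varphi|(t)}{|t-x-i|^2}\,dt\le v(x)w(x)\Big\|\frac{\varphi}{\cdot-x-i}\Big\|_q\lesssim\Big\|\frac{\varphi}{\cdot-x-i}\Big\|_q .
\]
Raise to the power $q$, integrate over $I$, and sum over the intervals $I=[j,j+1]$.
\end{proof}

The next lemma uses two known results. The first is that the Riesz projection on the circle has weak type $(1,1)$ for $l^q$-valued functions \cite{BCP62}. The second is the following corona theorem.

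\begin{thm}[Kislyakov \cite{Ki16}]\label{corona}
Let $f_j$ be analytic in the disk, with $0<\delta\le\|(f_j(z))\|_{l^q}\le1$ for all $z$. Then there are analytic $g_j$ with $\sum f_jg_j=1$ and $\|(g_j(z))\|_{l^p}\le C(\delta,q)$.
\end{thm}

For $\varphi_1,\dots,\varphi_n\in L^q$, not all zero, put
\begin{equation}\label{defU}
U:=\Big(\sum_{j=1}^n|u^+_{\varphi_j}|^q\Big)^{1/q},\qquad \varphi_0:=\frac{|S|}{S}\Big(\sum_{j=1}^n|\varphi_j|^q\Big)^{1/q}.
\end{equation}
The point of the lemma is that adjoining $\varphi_0$ makes the corona condition automatic.

\begin{lem}\label{factor}
If $F\in H^p_+$ and $F/U\in L^p$, then $F=\sum_{j=0}^nh_ju_{\varphi_j}$ in $\C^+$, where $h_j\in H_+^p$ and $\sum\|h_j\|_p^p\lesssim\|F/U\|_p^p$.
\end{lem}

\begin{proof}
Put $\mathbf g=(S\varphi_j)_{j=0}^n$ and $\mathbf u=\Ca\mathbf g$, and let $\|\cdot\|$ be the $l^q$ norm. Then $g_0\ge0$, $\|\mathbf g\|=2^{1/q}g_0$, and $2\,\mathrm{Re}\,u_0(z)=\int g_0\,dP_z$.

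Fix $z\in\C^+$ and let $b(\zeta)=(\zeta-z)/(\zeta-\bar z)$. A direct computation gives
\[
\mathbf u(\zeta)-\mathbf u(z)=\int\mathbf g(t)\,\frac{b(\zeta)}{b(t)-b(\zeta)}\,dP_z(t).
\]
In the variable $b$, this is the projection of $\mathbf g$ onto the positive frequencies. The weak type estimate and Kolmogorov's inequality yield
\[
\Big(\int\|\mathbf u\|^{1/2}dP_z\Big)^2\lesssim\|\mathbf u(z)\|+\int g_0\,dP_z\lesssim\|\mathbf u(z)\| .
\]
The function $u_0$ has positive real part, so it is outer. Hence there is an outer function $O$ with $|O|=\|\mathbf u\|\ge U$ on $\R$. Smirnov's maximum principle and Jensen's inequality give
\[
\|\mathbf u(z)\|\le|O(z)|\le\Big(\int\|\mathbf u\|^{1/2}dP_z\Big)^2\lesssim\|\mathbf u(z)\| .
\]
Theorem \ref{corona}, applied to $\mathbf u/O$, provides a bounded analytic $l^p$-valued function $(\beta_j)$ with $\sum\beta_ju_j=O$. Take $h_j=\beta_jF/O$.
\end{proof}

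We deduce a theorem of Nehari type. Let $\mathcal X:=\{F\in H^1_+:\ xF\in L^1\}$, with norm $\|(x+i)F\|_1$. By Remark \ref{basic}$(2)$, $hu_\varphi\in\mathcal X$ whenever $(z+i)^2h\in H^p_+$.

\begin{prop}\label{nehari}
Let $L$ be a continuous linear functional on $\mathcal X$ such that
\[
|L(hu_\varphi)|\le\|h\|_p\|\varphi\|_q,\qquad h\in\mathcal S_+,\quad\varphi\in L^q.
\]
Then there is $\psi$ with $[\psi]\lesssim1$ such that $L(F)=\int F\psi$ for all $F\in\mathcal S_+$.
\end{prop}

\begin{proof}
For measurable $F$ on $\R$, put
\begin{align*}
\|F\|_Y&:=\inf\ \|F/U\|_p\Big(\sum_{j=1}^n\|\varphi_j\|_q^q\Big)^{1/q}\\
&\phantom{:}=\inf\Big(\frac1p\|F/U\|_p^p+\frac1q\sum_{j=1}^n\|\varphi_j\|_q^q\Big).
\end{align*}
The infima run over all finite families, with $U$ as in (\ref{defU}), and they agree by scaling. The first formula shows homogeneity. The second shows subadditivity: joining two families gives $U^q=U_1^q+U_2^q$, and then $|F_1+F_2|^p/U^p\le|F_1/U_1|^p+|F_2/U_2|^p$. So $\|\cdot\|_Y$ is a seminorm on the space $Y$ where it is finite. By Remark \ref{basic}$(3)$, $\|F\|_Y\le C_S\|(x+i)F\|_p$.

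By density, the hypothesis holds for all $h$ with $(z+i)^2h\in H^p_+$. Let $F\in\mathcal S_+$, decompose it by Lemma \ref{factor}, and put $\eta_\delta=(1-i\delta z)^{-2}$. Then
\[
|L(\eta_\delta F)|\le\sum_{j=0}^n\|\eta_\delta h_j\|_p\|\varphi_j\|_q\lesssim\|F/U\|_p\Big(\sum_{j=1}^n\|\varphi_j\|_q^q\Big)^{1/q}.
\]
Letting $\delta\to0$, we get $|L(F)|\lesssim\|F\|_Y$ on $\mathcal S_+$.

Extend $L|\mathcal S_+$ to $Y$ by the Hahn--Banach theorem. On the subspace $\{F:(x+i)F\in L^p\}$ the extension is given by integration against some $\psi$ with $\psi/(x+i)\in L^q$. If $h\in L^p$ and $hu^+_\varphi$ is bounded and compactly supported, then
\[
\Big|\int\psi hu^+_\varphi\Big|\lesssim\|hu^+_\varphi\|_Y\le\|h\|_p\|\varphi\|_q .
\]
Thus $[\psi]\lesssim1$.
\end{proof}

\section{Main Result}

\subsection{An adapted level set}

We call a continuous function $v>0$ on $\R$ a \emph{regular weight} if
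\[
v(x)\le C(1+|x-t|)^Av(t),\qquad x,t\in\R,
\]
for some $C$ and $A$. Let $O$ be the outer function in $\C^+$ with $|O|=v$ on $\R$. For $z=x+iy\in\C$, put
\[
V(z):=|O(x+i(1+|y|))|,\qquad \omega_v(z):=|S(z)|\,e^{-\tau|y|}\,V(z).
\]
Regularity implies that $\int|\log v(t)-\log v(x)|\,dP_{x+is}(t)$ is bounded for $0<s\le1$. Hence
\begin{equation}\label{VO}
V\asymp v\ \text{ on }\R,\qquad V\asymp|O|\ \text{ on }\C^+,
\end{equation}
with constants depending only on $C$ and $A$. If $v$ is also admissible, then $vw$ is bounded by Lemma \ref{smooth}, because $v\lesssim\kappa*v$.

The function $\omega_v$ is continuous on $\C$ and vanishes exactly on $\Lambda$. It will play the part of $|B|$ in the Carleson--Vasyunin condition.

\subsection{The theorems}

\begin{defn}
The partition $\Lambda=\bigcup_n\sigma_n$ satisfies the conditions $(H)_{\tau,p}$ if
\begin{itemize}
\item[(i)] $\Lambda$ has a generating function $S$,
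\end{itemize}
and there is a regular weight $v$ such that
\begin{itemize}
\item[(ii)] $\Hi$ is bounded from $L^p(v^{-p})$ to $L^p(|S|^p)$;
\item[(iii)] for some $\epsilon>0$, no connected component of $\{\omega_v<\epsilon\}$ meets two different blocks.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Let $1<p<\infty$, and let $\Lambda=\bigcup_n\sigma_n$ be a discrete subset of $\C$ divided into finite blocks. The following assertions are equivalent.

$(1)$ $R_\Lambda$ is an isomorphism from $\PW$ onto $X^p_\tau(\sigma)$.

$(2)$ $\Lambda$ is exact, and every $f\in\PW$ is the sum of an unconditionally convergent series $\sum g_n$, where $g_n\in\PW$ vanishes on $\Lambda\setminus\sigma_n$.

$(3)$ $\Lambda$ is exact, and every bounded function that is constant on each block is a multiplier.

$(4)$ The partition satisfies $(H)_{\tau,p}$.

If $\Lambda$ is assumed to be exact, the blocks may also be infinite.
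\end{thm}

\begin{cor}
Let $E_n$ be the span of $\{e^{i\lambda t}:\lambda\in\sigma_n\}$, the blocks being finite. Then $(E_n)$ is a Riesz basis of subspaces of $L^2(-\tau,\tau)$ if and only if the partition satisfies $(H)_{\tau,2}$.
\end{cor}

Indeed, if $f(z)=\int\overline{g(t)}e^{izt}dt$, then $\|f\|_n$ is $\sqrt{2\pi}$ times the norm of the projection of $g$ onto $E_n$. So $(1)$ says that the adjoint of the summation map $\bigoplus E_n\to L^2(-\tau,\tau)$ is an isomorphism. For $p=2$, condition (ii) has a real variable characterization by \cite{LSSU14,La14}.

We now turn to multipliers.

\begin{defn}
A \emph{symbol} is a pair $\Phi=(\Phi^+,\Phi^-)$ of entire functions of exponential type such that $\Phi^\pm$ is bounded in $\C^\pm$, $\Phi^+=\Phi^-$ on $\Lambda$, and
\[
\psi_\Phi:=(\Phi^+-\Phi^-)/S
\]
is admissible. We put $\|\Phi\|:=\sup_{\C^+}|\Phi^+|+\sup_{\C^-}|\Phi^-|+[\psi_\Phi]$.
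\end{defn}

Symbols form an algebra with $\|\Phi\Psi\|\le\|\Phi\|\|\Psi\|$, since $\psi_{\Phi\Psi}=\psi_\Phi\Psi^++\Phi^-\psi_\Psi$.

\begin{thm}\label{mult}
Let $\Lambda$ be exact. A function $m$ on $\Lambda$ is a multiplier if and only if $m=\Phi^\pm|\Lambda$ for some symbol $\Phi$. In this case
\begin{equation}\label{formula}
Mf=f\Phi^\pm-S\,\Ca(\psi_\Phi f)\quad\text{in }\C^\pm,
\end{equation}
and $\|M\|\le\|\Phi\|$. The symbol can be chosen with $\|\Phi\|\le C(p,\tau)\|M\|$, with $\psi_\Phi$ of type at most $2\tau$, and with $\Phi^\pm$ of type at most $3\tau$.
\end{thm}

\section{Proofs}

\subsection{Proof of Theorem \ref{mult}}

\subsubsection{From symbols to multipliers}

Let $\Phi^\pm\in\Sm_\pm$ be entire functions equal to $m$ on $\Lambda$, and suppose that $\psi=(\Phi^+-\Phi^-)/S$ is admissible. Let $f\in\PW$ satisfy $f\Phi^+\in L^p$, and denote the right side of (\ref{formula}) by $Tf$.

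Since $\psi f$ is entire, $\Ca(\psi f)$ continues analytically across $\R$ from each side. The jump of $Tf$ is $fS\psi-S\psi f=0$. So $Tf$ is entire and equals $mf$ on $\Lambda$. Moreover $e_{\pm\tau}Tf\in\Sm_\pm$, and (\ref{dual}) gives
\begin{equation}\label{T}
\|Tf-f\Phi^+\|_p\le[\psi]\|f\|_p .
\end{equation}
Hence $Tf\in\PW$. When $\Phi$ is a symbol this applies to every $f$, and it proves (\ref{formula}) and $\|M\|\le\|\Phi\|$.

\subsubsection{The commutator}

Now let $m$ be a multiplier with $\|M\|\le1$. Let $\mathcal D:=\{f\in\PW:\ zf\in\PW\}$, with norm $\|(x+i)f\|_p$. For $f\in\mathcal D$, the function $zMf-M(zf)$ vanishes on $\Lambda$. By Lemma \ref{gen} there is a number $\ell(f)$ with
\begin{equation}\label{comm}
zMf-M(zf)=\frac{\ell(f)}{2\pi i}\,S .
\end{equation}
Dividing by $x+i$ and taking $L^p$ norms shows that $\ell$ is continuous on $\mathcal D$. Our goal is to represent $\ell$ by an admissible function.

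Let $h$ be a Schwartz function with spectrum in $[-\tau,\tau-r]$, where $0\le r\le2\tau$. By (\ref{comm}), for $0\le s\le r$,
\[
\frac d{ds}\big(e^{-isx}M(e_sh)(x)\big)=-\frac1{2\pi}e^{-isx}S(x)\,\ell(e_sh).
\]
Integration gives
\begin{equation}\label{integrated}
Mh(x)-e^{-irx}M(e_rh)(x)=\frac{S(x)}{2\pi}\int_0^re^{-isx}\ell(e_sh)\,ds .
\end{equation}

Fix an even $\theta\in C^\infty(\R)$, supported in $[-\frac32\tau,\frac32\tau]$, such that $\theta(\xi)+\theta(2\tau-\xi)=1$ on $[0,2\tau]$. Then
\[
L(F):=\ell\big(e_{-\tau}\theta(D)F\big)
\]
is a continuous functional on $\mathcal X$.

Let $h\in\mathcal S_+$, let $\varphi$ be bounded with compact support, and put $g=S\varphi$. For $0\le r\le2\tau$ set
\[
h_r:=-e_{-\tau}\,\theta'(D+r)h .
\]
This is a Schwartz function with spectrum in $[-\tau,\tau-r]$, and $\|h_r\|_p\lesssim\|h\|_p$. We have $u_\varphi=\frac1{2\pi}\int_0^\infty\hat g(s)e_s\,ds$. Also $\theta(\xi+s)=-\int_s^{2\tau}\theta'(\xi+r)\,dr$ for $\xi\ge0$ and $0\le s\le2\tau$. Therefore
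\[
e_{-\tau}\theta(D)(hu_\varphi)=\frac1{2\pi}\int_0^{2\tau}\!\!\int_0^r\hat g(s)\,e_sh_r\,ds\,dr ,
\]
the integral converging in $\mathcal D$. Applying $\ell$ and using (\ref{integrated}), we get
\[
L(hu_\varphi)=\int_0^{2\tau}\!\!\int_\R\varphi\,\big(Mh_r-e_{-r}M(e_rh_r)\big)\,dx\,dr .
\]
So $|L(hu_\varphi)|\lesssim\|h\|_p\|\varphi\|_q$, and by continuity this holds for all $\varphi\in L^q$.

Proposition \ref{nehari} and its mirror image in $\C^-$ now provide $\psi_\pm$ with $[\psi_\pm]\lesssim1$ and
\[
\ell\big(e_{\mp\tau}\theta(D)F\big)=\int F\psi_\pm,\qquad F\in\mathcal S_\pm .
\]
Every Schwartz function $f\in\PW$ satisfies
\[
f=e_{-\tau}\theta(D)(e_\tau f)+e_\tau\theta(D)(e_{-\tau}f).
\]
Hence $\ell(f)=\int f\,(e_\tau\psi_++e_{-\tau}\psi_-)$.

Let $k$ be even, with $\hat k$ smooth, equal to $1$ on $[-\tau,\tau]$ and supported in $[-2\tau,2\tau]$. Put $\psi:=k*(e_\tau\psi_++e_{-\tau}\psi_-)$. This is an entire function of type at most $2\tau$, and $[\psi]\lesssim1$ by Lemma \ref{smooth}. Moreover
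\begin{equation}\label{rep}
\ell(f)=\int f\psi,\qquad f\in\mathcal D .
\end{equation}
Indeed, this holds for Schwartz functions, and these are dense in $\mathcal D$: approximate $f$ by $f((1-\delta)z)k_1(\delta z)$, where $k_1\in\PW$ is a Schwartz function with $k_1(0)=1$.

\subsubsection{The symbol}

The function $S\psi$ has type at most $3\tau$, and $|S\psi|\lesssim1$ on $\R$ by Remark \ref{basic}$(1)$. So it is bounded on horizontal strips. Fix $\lambda_0\in\Lambda$ and define
\[
\Phi^\pm(z):=m(\lambda_0)+\frac{z-\lambda_0}{2\pi i}\int\frac{S(t)\psi(t)}{(t-\lambda_0)(t-z)}\,dt,\qquad z\in\C^\pm .
\]
Moving the line of integration shows that $\Phi^\pm$ are entire, that $\Phi^+-\Phi^-=S\psi$, and that $|(\Phi^\pm)'|\lesssim1$ on $\overline{\C^\pm}$. In particular $\Phi^\pm\in\Sm_\pm$.

Let $\lambda\in\Lambda\setminus\{\lambda_0\}$. The functions $S/(z-\lambda)$ and $S/(z-\lambda_0)$ are eigenvectors of $M$, with eigenvalues $m(\lambda)$ and $m(\lambda_0)$. For $f=S/((z-\lambda)(z-\lambda_0))\in\mathcal D$, partial fractions give
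\[
zMf-M(zf)=\frac{m(\lambda)-m(\lambda_0)}{\lambda-\lambda_0}\,S .
\]
By (\ref{comm}) and (\ref{rep}), it follows that $\Phi^\pm(\lambda)=m(\lambda)$.

It remains to bound $\Phi^\pm$. For a Schwartz function $f\in\PW$ we have $f\Phi^+\in L^p$. So $Tf\in\PW$ by 5.1.1, and $Tf=Mf$ by injectivity. Then (\ref{T}) gives $\|f\Phi^+\|_p\lesssim\|f\|_p$. Apply this to all real translates of one nonzero $f$, and use the bound on $(\Phi^+)'$. We obtain $|\Phi^+|\lesssim1$ on $\R$, and hence $|\Phi^-|\lesssim1$ on $\R$. These bounds extend to the respective half-planes because $\Phi^\pm\in\Sm_\pm$. Finally, $\Phi^+-\Phi^-=S\psi$ shows that $\Phi^\pm$ have type at most $3\tau$. \qed

\subsection{Proof of Theorem \ref{main}}

If $(1)$ holds and the blocks are finite, then $\Lambda$ is exact, because $X^p_\tau(\sigma)$ contains the finitely supported sequences. Taking $g_n=R_\Lambda^{-1}(\mathbf 1_{\sigma_n}f)$ gives $(2)$. If $(2)$ holds, then $\sum\mu_ng_n$ converges for every bounded $(\mu_n)$, which gives $(3)$. We prove $(3)\Rightarrow(4)$ and $(4)\Rightarrow(1)$.

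\subsubsection{Necessary conditions}

We first describe the symbols of the zero multiplier.

\begin{lem}\label{ideal}
Let $\Theta$ be a symbol vanishing on $\Lambda$, with $\Theta^\pm$ of type at most $6\tau$. Then $\Xi^\pm:=\Theta^\pm/(e_{\pm\tau}S)$ is entire of type at most $4\tau$, belongs to $\Sm_\pm$, and satisfies $[\Xi^\pm]\lesssim\|\Theta\|$.
\end{lem}

\begin{proof}
By (\ref{divide}), $\Xi^+\in\Sm_+$. Applying (\ref{divide}) in $\C^-$ to $e_{-6\tau}\Theta^+$ gives $e_{-4\tau}\Xi^+\in\Sm_-$, and the bound on the type follows. The same applies to $\Xi^-$.

Let $\varphi\in L^q$, and put $W=u_\varphi\Theta^\pm/S=e_{\pm\tau}u_\varphi\Xi^\pm$ in $\C^\pm$. The jump of $W$ across $\R$ is
\[
h=u^+_\varphi\psi_\Theta+\varphi\,\Theta^-,\qquad \|h\|_q\le\|\Theta\|\|\varphi\|_q .
\]
The function $W-\Ca h$ has no jump. By Remark \ref{basic}$(2)$ it is locally of class $H^q$ on both sides of $\R$, so it is entire. It lies in $\Sm_+$ and in $\Sm_-$, so it has zero type. It tends to $0$ along the imaginary axis, because $\log^+|u_\varphi\Xi^\pm|(iy)=o(|y|)$. By the Phragm\'en--Lindel\"of principle, $W=\Ca h$. Thus
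\[
\|\Xi^\pm u^\pm_\varphi\|_q=\|\Ca_\pm h\|_q\lesssim\|\Theta\|\|\varphi\|_q .\qedhere
\]
\end{proof}

Assume $(3)$. Condition (i) follows from Lemma \ref{gen}. By the closed graph theorem, the multipliers that are constant on each block and bounded by $1$ have uniformly bounded norms.

Fix $N$. For $\varepsilon\in\{-1,1\}^N$, let $m_\varepsilon=\varepsilon_n$ on $\sigma_n$ for $n\le N$, and $m_\varepsilon=1$ on the other blocks. Let $\Phi_\varepsilon$ be the symbol given by Theorem \ref{mult}. All the constants below are independent of $N$.

Since $m_\varepsilon m_{\varepsilon'}=m_{\varepsilon\varepsilon'}$, the symbol $\Phi_\varepsilon\Phi_{\varepsilon'}-\Phi_{\varepsilon\varepsilon'}$ vanishes on $\Lambda$. Let $\Xi^\pm_{\varepsilon,\varepsilon'}$ be the corresponding functions of Lemma \ref{ideal}. With $\E$ denoting the average over $\varepsilon$ and $\varepsilon'$, put
\[
v_N:=\kappa+\kappa*\E\big(|\psi_{\Phi_\varepsilon}|+|\Xi^+_{\varepsilon,\varepsilon'}|+|\Xi^-_{\varepsilon,\varepsilon'}|\big).
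\]
Then $v_N(x)\le(1+|x-t|)^4v_N(t)$, and $[v_N]\lesssim1$ by Lemmas \ref{smooth} and \ref{ideal}.

For $n\le N$ let $\Phi_n:=\E\,\varepsilon_n\Phi_\varepsilon$. This symbol equals $1$ on $\sigma_n$ and $0$ on all other blocks. Since $\E\,\varepsilon_n\varepsilon_n'\Phi_{\varepsilon\varepsilon'}=\Phi_n$, we have
\[
(\Phi_n^\pm)^2-\Phi_n^\pm=e_{\pm\tau}S\;\E\,\varepsilon_n\varepsilon_n'\,\Xi^\pm_{\varepsilon,\varepsilon'} .
\]
The last average belongs to $\Sm_\pm$, and by (\ref{repro}) its modulus on $\R$ is $\lesssim v_N$. By (\ref{VO}) its modulus is then $\lesssim V_N$ on $\overline{\C^\pm}$. Similarly $|\psi_{\Phi_n}|\lesssim v_N$ on $\R$. So there is $C$ with
\[
|\Phi_n^\pm(\Phi_n^\pm-1)|\le C\omega_{v_N}\ \text{ on }\overline{\C^\pm},\qquad |\Phi_n^+-\Phi_n^-|\le C\omega_{v_N}\ \text{ on }\R .
\]

Let $\epsilon=1/(10C)$. At a point of $\overline{\C^\pm}$ where $\omega_{v_N}<\epsilon$, the value of $\Phi^\pm_n$ is within $1/5$ of either $0$ or $1$. At real points, $\Phi_n^+$ and $\Phi_n^-$ make the same choice. This choice is therefore constant on each component of $\{\omega_{v_N}<\epsilon\}$. Hence a component that meets $\sigma_n$, $n\le N$, meets no other block.

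If there are finitely many blocks, we are done. Otherwise we pass to the limit. The functions $\log v_N$ are uniformly Lipschitz, and $1\le v_N(0)\lesssim1$ by Remark \ref{basic}$(3)$. So a subsequence of $(v_N)$ converges locally uniformly to a regular weight $v$, which is admissible by Remark \ref{basic}$(1)$. This is (ii). By dominated convergence, $\omega_{v_N}\to\omega_v$ locally uniformly along the subsequence. A path in $\{\omega_v<\epsilon\}$ joining two blocks would lie in $\{\omega_{v_N}<\epsilon\}$ for arbitrarily large $N$, which is impossible. This proves (iii).

\subsubsection{Sufficient conditions}

Assume $(H)_{\tau,p}$. Rescale $v$ so that $\epsilon=1$, and write $\omega=\omega_v$. Let $\Omega_n$ be the union of the components of $\{\omega<1\}$ that meet $\sigma_n$. These sets are pairwise disjoint. By Remark \ref{basic}$(3)$, $O/(z+i)\in H^q_+$, so $V(z)\lesssim1+|z|$.

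\bigskip

We begin with injectivity, which is needed only when the blocks are finite. Let $f\in\PW$ vanish on $\Lambda$. By (\ref{divide}), $R=f/S$ is entire of zero type. Where $\omega\ge1$ we have
\[
|R|\le|f|e^{-\tau|y|}V\lesssim1+|z|.
\]
So $R_1=(R-R(0))/z$ is bounded on $\{\omega\ge1\}$ by some $K>0$. We claim that $|R_1|\le K$ on each component $\Omega$ of $\{\omega<1\}$.

The set $\Omega\cap\Lambda$ is finite. Let $Q$ be a polynomial with exactly these zeros. Since $\Lambda$ is infinite, there is $\lambda'\in\Lambda\setminus\Omega$, and it lies at positive distance from $\Omega$. The functions
\[
F_j:=\frac{(R_1/K)^j\,Q}{(z-\lambda')^{1+\deg Q}\,S},\qquad j\ge1,
\]
are analytic on $\overline\Omega$. On $\partial\Omega$ we have $1/|S|\le V$, so $|F_j|\le A$ there, with $A$ independent of $j$. The function $s$ equal to $\log^+(|F_j|/A)$ in $\Omega$, and to $0$ elsewhere, is subharmonic in $\C$.

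The function $S$ is in the Cartwright class. Hence $\log|S(z)|=\tau|y|+o(|z|)$ outside a family of disks $D(z_k,r_k)$ with $\sum r_k/|z_k|<\infty$ \cite[Lecture 16]{Le96}. By the maximum principle, $s(z)=o(|z|)$ everywhere. Almost every line through the origin meets only finitely many of the disks, and $s$ vanishes far out on any such line other than $\R$. By the Phragm\'en--Lindel\"of principle $s$ is bounded, hence identically $0$. So $|F_j|\le A$ in $\Omega$ for all $j$, which proves the claim.

Thus $R_1$ is constant and $R$ is a polynomial. As $S\notin L^p$, we conclude that $f=0$.

\bigskip

Next we construct cut-off functions. Put
\[
G^+(z):=e^{i\tau z}S(z)\,O(z+i),\qquad G^-(z):=e^{-i\tau z}S(z)\,\overline{O(\bar z+i)} .
\]
These functions are in the Smirnov class of $\{\pm y>-1\}$, and their boundary values have modulus $\lesssim wv\lesssim1$. So they are bounded. Moreover $|G^\pm|=\omega$ on $\overline{\C^\pm}$. In particular $\omega$ is Lipschitz in the strip $|y|\le2$.

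We use Garnett's approximation theorem \cite[Theorem VIII.6.1]{Gar81}: a bounded harmonic function in a half-plane can be approximated uniformly by smooth functions $A$ for which $|\nabla A|\,dx\,dy$ is a Carleson measure. Choose such $A^\pm$ with $|A^\pm-G^\pm|<1/10$ in $\C^\pm$. Let $\eta(y)$ be smooth, with $0\le\eta\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Let $\beta$ be Lipschitz, with $0\le\beta\le1$, equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$. Put
\[
\chi:=\beta\big(\eta\omega+(1-\eta)|A^\pm|\big)\quad\text{on }\overline{\C^\pm},\qquad \chi_n:=\chi\mathbf 1_{\Omega_n}.
\]
Then $\chi=1$ where $\omega\le\frac15$, and $\chi=0$ where $\omega\ge\frac45$. Hence $\chi_n$ is locally Lipschitz, equals $1$ near $\sigma_n$, and vanishes near every other point of $\Lambda$.

The measure $d\mu=|\nabla\chi|\,dx\,dy$ is a Carleson measure in both half-planes. It dominates the sum of the measures $d\mu_n=|\nabla\chi_n|\,dx\,dy$, and
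\begin{equation}\label{support}
1/|S|\le5Ve^{-\tau|y|}\qquad\mu\text{-almost everywhere.}
\end{equation}
For $f\in\PW$ put
\[
\nu_n(f)^p:=\int_\R|\chi_nf|^p\,dx+\int_\C|f|^pe^{-p\tau|y|}\,d\mu_n .
\]
We apply the Carleson embedding theorem to $e_{\pm\tau}f$. We also apply it to $Ou_\varphi$, which is in $H^q_+$ with norm at most $[v]\|\varphi\|_q$, and to its counterpart in $\C^-$. With (\ref{VO}), this gives
\begin{equation}\label{embed}
\sum_n\nu_n(f)^p\lesssim\|f\|_p^p,\qquad \int_\C|u_\varphi|^qV^q\,d\mu\lesssim\|\varphi\|_q^q .
\end{equation}
In the same way, $V/(1+|z|)\in L^q(\mu)$.

\bigskip

Now define, with $dA$ denoting area,
\[
T_nf(z):=\chi_n(z)f(z)+\frac{S(z)}\pi\int_\C\frac{f(\zeta)\,\bar\partial\chi_n(\zeta)}{S(\zeta)(\zeta-z)}\,dA(\zeta).
\]
The density $f\bar\partial\chi_n/S$ is locally bounded. By (\ref{support}) and H\"older's inequality it is integrable against $dA/(1+|\zeta|)$. So $T_nf$ is well defined, and $\bar\partial T_nf=0$. Thus $T_nf$ is entire, equals $f$ on $\sigma_n$, and vanishes on the other blocks. Averaging over unit disks gives $|T_nf(z)|\le C_f(1+|z|)^2e^{\tau|y|}$, so its type is at most $\tau$.

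Take finitely many $f_n\in\PW$, and a bounded $\varphi$ with compact support. By Fubini's theorem,
\[
\int_\R\varphi\sum_nT_nf_n\,dx=\sum_n\int_\R\varphi\,\chi_nf_n\,dx-2i\sum_n\int_\C\frac{f_n\,u_\varphi}{S}\,\bar\partial\chi_n\,dA .
\]
The $\chi_n$ have disjoint supports. So (\ref{support}), H\"older's inequality and (\ref{embed}) give
\begin{equation}\label{synth}
\Big\|\sum_nT_nf_n\Big\|_p^p\lesssim\sum_n\nu_n(f_n)^p .
\end{equation}
In particular $T_nf\in\PW$, and
\[
\sum_n\|R_\Lambda f\|_n^p\le\sum_n\|T_nf\|_p^p\lesssim\sum_n\nu_n(f)^p\lesssim\|f\|_p^p .
\]
So $R_\Lambda$ maps $\PW$ boundedly into $X^p_\tau(\sigma)$.

Conversely, let $a\in X^p_\tau(\sigma)$. Choose $f_n\in\PW$ with $f_n=a$ on $\sigma_n$ and $\|f_n\|_p\le2\|a\|_n$. Since $\nu_n(f_n)\lesssim\|f_n\|_p$, the series $\sum T_nf_n$ converges in $\PW$ by (\ref{synth}). Its sum equals $a$ on $\Lambda$ and has norm $\lesssim(\sum\|a\|_n^p)^{1/p}$. This proves $(1)$. \qed

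\section{About the Muckenhoupt Condition}

Every regular admissible weight is dominated by a multiple of $1/w$. When $1/w$ is itself admissible, no search for $v$ is needed.

\begin{cor}\label{explicit}
Suppose that $\Lambda$ has a generating function and that $w^p$ satisfies $(A_p)$. A partition into finite blocks has the properties of Theorem \ref{main} if and only if, for some $\epsilon>0$, no component of $\{\omega_{1/w}<\epsilon\}$ meets two different blocks.
\end{cor}

\begin{proof}
The weight $1/w$ is regular. It satisfies (ii) because $|S|\lesssim w$ and $\Hi$ is bounded on $L^p(w^p)$. Any regular $v$ satisfying (ii) has $v\lesssim1/w$, hence $\omega_v\lesssim\omega_{1/w}$. So (iii) for $v$ implies (iii) for $1/w$.
\end{proof}

The hypothesis holds in the situation of Theorem \ref{LS} and of \cite{Gau11}. There $w(x)^p$ is comparable to the mean of $(|S|/d_N)^p$ over $[x,x+1]$, with $d_1=d$. It also holds whenever $w\asymp1$, however small $S$ may be near clusters of its zeros.

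In general the two-weight inequality cannot be avoided. Suppose that the points of some set $\Lambda'\subset\Lambda\cap\R$ are single blocks. Then assertion $(1)$ contains the inequality
\[
\int\Big|\sum_{\lambda\in\Lambda'}\frac{c_\lambda}{x-\lambda}\Big|^p|S(x)|^p\,dx\lesssim\sum_{\lambda\in\Lambda'}|c_\lambda|^p|S'(\lambda)|^p ,
\]
which is already of this type. The following example shows the criterion at work where the Muckenhoupt condition fails. Moving one integer by a distance $d$ forces a bracket of length $d^p$.

\begin{prop}
For $k\ge5$ let $n_k=4^k$, $d_k=k+\frac12$ and $4d_k\le r_k\le2^k$. Let $\tau=\pi$ and
\[
\Lambda=\big(\mathbb Z\setminus\{n_k\}_{k\ge5}\big)\cup\{n_k+d_k\}_{k\ge5}.
\]
Take as blocks the sets $\Lambda\cap[n_k-r_k,n_k+r_k]$, and the remaining points one by one. Then $R_\Lambda$ is an isomorphism onto $X^p_\pi(\sigma)$ if and only if $\inf_kr_k/k^p>0$. The function $|S(x+i)|^p$ does not satisfy $(A_p)$.
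\end{prop}

\begin{proof}
Let
\[
S(z)=\sin\pi z\,\prod_{k\ge5}\Big(1-\frac{d_k}{z-n_k}\Big).
\]
Outside the disks $D(n_k,2d_k)$ we have $|S(z)|\asymp|\sin\pi z|$. On $I_k=[n_k-2d_k,n_k+2d_k]$ we have $|S(x)|\lesssim d_k/(1+|x-n_k|)$, and $\int_{n_k}^{n_k+1}|S|\asymp d_k$. So $S$ is a generating function. On $2I_k$ the mean of $|S(x+i)|^p$ is $\gtrsim d_k^{p-1}$, while $|S(x+i)|\lesssim1$ on half of this interval. Hence $(A_p)$ fails.

Suppose that $(H)_{\pi,p}$ holds with a weight $v$. Consecutive integers in $J_k=(n_k+r_k,n_k+3r_k)$ lie in different blocks, so $\omega_v\ge\epsilon$ somewhere between them. By regularity, $v\gtrsim1$ on $J_k$. If $S\varphi=|S|\mathbf 1_{[n_k,n_k+1]}$, then $|u_\varphi^+|\gtrsim d_k/r_k$ on $J_k$. Admissibility gives $d_kr_k^{-1/p}\lesssim1$.

Conversely, suppose that $r_k\gtrsim k^p$. The weight
\[
v(x)=\min\Big(1,\ \inf_k\frac{1+|x-n_k|}{r_k}\Big)
\]
is regular. To see that it is admissible, we may assume that $\varphi$ is supported in $\bigcup I_k$, since $S$ is bounded elsewhere. Put $g_k=S\varphi\mathbf 1_{I_k}$ and $a_k=\|\varphi\|_{L^q(I_k)}$. Both $\|g_k\|_1$ and $\|(t-n_k+i)g_k\|_q$ are $\lesssim d_ka_k$. The identity
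\[
(x-n_k+i)\,\Ca_+g_k=\Ca_+\big((t-n_k+i)g_k\big)-\frac1{2\pi i}\int g_k
\]
gives $\|v\,\Ca_+g_k\|_q\lesssim d_kr_k^{-1/p}a_k\lesssim a_k$. We use this bound on the interval $|x-n_k|<n_k/4$, and these intervals are disjoint. Outside it, $\Ca_+g_k$ has $L^q$ norm $\lesssim d_kn_k^{-1/p}a_k$, which is summable in $k$. So (ii) holds.

Finally, $v(x)\ge\prod_k|x-n_k|/|x-n_k+ir_k|$. Outside the disks $D(n_k,r_k/2)$, this gives
\[
V(z)\ge\prod_k\Big(1+\frac{r_k}{|z-n_k|}\Big)^{-1}\gtrsim1 .
\]
For small $\epsilon$, the set $\{\omega_v<\epsilon\}$ is therefore covered by these disks and by the disks $D(n,\frac14)$, $n\in\mathbb Z$. This gives (iii), and Theorem \ref{main} applies.
\end{proof}

\end{document}
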